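\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Aut}{Aut}

\title{A short proof of the Chen--Jiang fibration theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A smooth projective variety of large canonical volume either has birational $a$-canonical maps for all $a\geq 2$, or is birationally fibered by non-klt centers of bounded volume. We give a short proof of this theorem of Chen--Jiang and Wang. The fibration is obtained in one step from the base loci of sections vanishing to high order at a very general point, and its fibers are bounded by counting jets. No log canonical center is cut down.
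\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
All varieties in this paper are complex.

For a smooth projective variety $X$, let $\varphi_{a,X}$ be the rational map given by $|aK_X|$. The basic uniform result on these maps is due to Hacon--M$^c$Kernan, Takayama and Tsuji.

\begin{theorem}[\cite{HM,Tak,Tsu}]\label{HMT}
For every $n\geq1$ there is a positive integer $r_n$ such that $\varphi_{r,X}$ is birational onto its image whenever $X$ is a smooth projective $n$-fold of general type and $r\geq r_n$.
\end{theorem}

Chen and Liu \cite[Theorem 1.1]{CL} showed that $r_n$ can be lowered to $r_{n-1}$ when the canonical volume is large. They start from the following dichotomy, which is our subject. It was stated by Chen and Jiang \cite[Theorem 6.8]{CJ}. Wang found a gap in their argument and gave a different proof \cite[Theorem 1.2]{Wang}.

\begin{theorem}\label{main}
Let $n>1$ be an integer and $\lambda:\mathbb{Z}_{>0}\times\mathbb{Z}_{>0}\to\mathbb{R}_{>0}$ a function. Then there are integers $0<M_1<\dots<M_{n-1}$ and a constant $K>0$ such that every smooth projective $n$-fold $X$ with $\vol(X)\geq K$ has at least one of the following properties.
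\begin{enumerate}
\item $\varphi_{a,X}$ is birational for every $a\geq2$.
\item For some $1\leq k\leq n-1$, a birational modification $Y$ of $X$ has a fibration $f:Y\to Z$ satisfying $(\mathrm B)_{\mathfrak X_{k,M_k^k},\,\lambda(k,M_k^k)}$.
\end{enumerate}
\end{theorem}

Here $\mathfrak X_{k,M}$ is the set of smooth projective $k$-folds $F$ with $0<\vol(F)\leq M$. It is birationally bounded as a consequence of Theorem \ref{HMT}; see \cite[Corollary 1.2]{HM}. Condition (B) is defined as follows.

\begin{definition}[{\cite[Definition 6.5]{CJ}}]
Let $\mathfrak X$ be a birationally bounded set of smooth projective varieties and let $c>0$. A fibration $f:Y\to Z$ of smooth projective varieties satisfies $(\mathrm B)_{\mathfrak X,c}$ if, for general $z\in Z$,
\begin{enumerate}
\item $F_z=f^{-1}(z)$ is birational to a member of $\mathfrak X$, and
\item $F_z$ is an irreducible component of $\Nklt(Y,D_z)$ for some effective $\Q$-divisor $D_z\sim_\Q\varepsilon K_Y$, with $\varepsilon$ rational and $0<\varepsilon<c$.
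\end{enumerate}
\end{definition}

Combined with the extension theorem of \cite{CL}, Theorem \ref{main} also shows that $r$-canonical maps have birationally bounded fibers for $r\geq2$; see \cite[Theorem 1.7]{Wang}.

Wang's proof uses Lacini's development \cite{Lac} of M$^c$Kernan's families of tigers \cite{McK}. It begins with a fibration by log canonical centers. As long as the fibers have large volume, it constructs tigers on them, assembles these into a family, and transfers them to $X$ to obtain a finer fibration. A two-point separation property has to be preserved at each step, and the transfer uses finite generation of the canonical ring. Liu's version for pairs \cite[Theorem 1.6]{Liu} follows the same method.

We remove this induction. Put $L=r_nK_X$. For a very general point $x$, let $B^t(x)$ be the common zero locus of the sections of all multiples $mL$ that vanish to order at least $tm$ at $x$. If $x$ is isolated in $B^{6nr_n}(x)$, Nadel vanishing gives the first alternative. Otherwise we find $t\ll T$, with $t$ bounded, such that $B^t(x)$ and $B^T(x)$ have the same dimension $k<n$ at $x$. Their common component through $x$ is a fiber of a fibration and a non-klt center of a small multiple of $L$. The main point is that its degree under $\varphi_{r_n,X}$ is at most $2^nt^k$, \emph{however large $T$ is} (Proposition \ref{degree}). So this first fibration never needs refining. Beyond foundational facts, the proof uses only Nadel vanishing and Theorem \ref{HMT}. The latter serves to turn a bound on degree into a bound on canonical volume. Remark \ref{explicit} gives another way to do this, with explicit constants.

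Several of the ideas come from the theory of Seshadri constants. Lemma \ref{diff} is a form of the differentiation lemma of Ein, K\"uchle and Lazarsfeld \cite{EKL} (see also \cite{Nak05}), and looking for a range of $t$ in which the base locus does not grow is their idea too. The jumps of $\dim_xB^t(x)$ are the successive minima of Ambro and Ito \cite{AI}. Fibrations forced by small Seshadri constants appear in \cite{Nak03,HK}, and Proposition \ref{fibration} is an asymptotic variant of Lacini's construction of intrinsic tigers. The closest relatives of Proposition \ref{degree} are the jet counts of \cite{Nak03,AI} and Balla\"y's estimates for nef and big line bundles \cite{Bal}. Theorem \ref{HMT} is also used to compare degree and volume in \cite[Theorem 4.1]{CLM}. Our contribution is the direct degree estimate and its use in place of the induction. We prove what we need from this circle of ideas.

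\section{Preliminaries}

\subsection{Pairs and singularities}
Let $X$ be a smooth projective $n$-fold and $\Delta$ an effective $\Q$-divisor. The locus $\Nklt(X,\Delta)$ where $(X,\Delta)$ is not klt is the zero set of the multiplier ideal $\mathcal J(\Delta)$. For an effective integral divisor $G$, let $\Sing G$ be the set of points where $G$ has multiplicity at least $2$. For any integer $q>n$ we have
\begin{equation}\label{sandwich}
\{y:\mult_yG\geq q\}\subseteq\Nklt\bigl(X,\tfrac nqG\bigr)\subseteq\Sing G.
\end{equation}
The first inclusion is seen by blowing up $y$. The second holds because a smooth divisor with coefficient less than $1$ is klt.

\begin{theorem}[Nadel vanishing, {\cite[Theorem 9.4.8]{Laz}}]\label{nadel}
If $N$ is an integral divisor and $N-K_X-\Delta$ is ample, then $H^1(X,\mathcal O_X(N)\otimes\mathcal J(\Delta))=0$.
\end{theorem}

\subsection{Volume and degree}
We write $\vol(L)=\limsup_m n!\,h^0(X,mL)/m^n$ and $\vol(X)=\vol(K_X)$. The following bound is standard.

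\begin{lemma}\label{volume}
If a smooth projective $k$-fold $F$ is birational to a variety of degree $\delta$ in a projective space, then $\vol(F)\leq\delta^{k+1}$.
\end{lemma}
\begin{proof}
By general projection, $F$ is birational to a hypersurface of degree $\delta$ in $\mathbb P^{k+1}$. Let $W$ be its normalization and $H$ the pullback of a hyperplane. Then $K_W+C\sim(\delta-k-2)H$, where $C\geq0$ is the conductor. Pluricanonical forms on $F$ are regular on the smooth locus of $W$, so $h^0(F,lK_F)\leq h^0(W,l\delta H)$ for all $l\geq1$. Hence $\vol(F)\leq\delta^kH^k=\delta^{k+1}$.
\end{proof}

\subsection{Very general points}
Let $\Bbbk\subset\C$ be a countable algebraically closed field and let $X=X_0\times_\Bbbk\C$ be a variety defined over $\Bbbk$. We call a closed point $x\in X$ \emph{very general} if it lies in no proper closed subset defined over $\Bbbk$. Such points correspond to the $\Bbbk$-embeddings $\Bbbk(X_0)\to\C$, via $u\mapsto u(x)$. We denote the image by $\Bbbk(x)$. We use three standard facts.
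\begin{enumerate}
\item[(G1)] $\Aut(\C/\Bbbk)$ acts transitively on the very general points, and the stabilizer of $x$ has fixed field $\Bbbk(x)$.
\item[(G2)] If a subvariety $V\subseteq X$ contains a very general point of $X$, then such points are dense in $V$.
\item[(G3)] If $f:X\to Z$ is a dominant morphism defined over $\Bbbk$ and $x$ is very general, then $f(x)$ is very general, and the very general points of $X$ are dense in $f^{-1}(f(x))$.
\end{enumerate}
Fact (G1) holds because isomorphisms between countable subfields of $\C$ extend to automorphisms of $\C$. Fact (G2) holds because $V$ is not a countable union of proper closed subsets. For (G3), note in addition that the fiber is equidimensional and meets each proper closed subset defined over $\Bbbk$ in smaller dimension.

\section{Base loci at a very general point}
In this section $X$ is a smooth projective $n$-fold and $L$ is a big divisor, both defined over $\Bbbk$. The letters $t,T,m$ denote positive integers.

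\subsection{The differentiation lemma}
\begin{definition}
For a very general point $x\in X$, put
\[
S^t_m(x)=\{s\in H^0(X,mL):\ord_xs\geq tm\},\qquad B^t(x)=\bigcap_{m\geq1}\Bs S^t_m(x),
\]
where $\Bs$ denotes the set of common zeros. Let $d(t)=\dim_xB^t(x)$.
\end{definition}

Taking powers of sections gives $\Bs S^t_{lm}(x)\subseteq\Bs S^t_m(x)$, so $B^t(x)=\Bs S^t_m(x)$ for all sufficiently divisible $m$. For $\sigma\in\Aut(\C/\Bbbk)$ we have $\sigma S^t_m(x)=S^t_m(\sigma x)$. Thus, by (G1), neither $d(t)$ nor the required divisibility of $m$ depends on $x$. Clearly $x\in B^t(x)\subseteq B^T(x)$ for $t\leq T$, so $d$ is nondecreasing. Vanishing to order $tm$ at $x$ imposes at most $\binom{tm+n-1}{n}$ conditions, so
\begin{equation}\label{proper}
d(t)<n\quad\text{if}\quad t^n<\vol(L).
\end{equation}

\begin{lemma}\label{diff}
Let $V\subseteq B^t(x)$ be a subvariety, possibly a point, that contains a very general point of $X$. Then
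\[
\ord_ys\geq\ord_xs-tm\qquad\text{for all }y\in V\text{ and }s\in H^0(X,mL).
\]
\end{lemma}
\begin{proof}
We may assume $s\neq0$. By (G2) and semicontinuity of the order, we may also assume that $y$ is very general. A $\Bbbk$-derivation $\partial$ of $\C$ acts on $H^0(X,mL)=H^0(X_0,mL_0)\otimes_\Bbbk\C$ through the second factor. In local trivializations defined over $\Bbbk$, it acts as a derivation of the local rings of $X$. Hence it lowers the order at any point by at most one.

Let $u_1,\dots,u_n$ be a transcendence basis of $\Bbbk(X_0)$ over $\Bbbk$. As $y$ is very general, the functions $w_i=u_i-u_i(y)$ are local coordinates at $y$, and the numbers $u_i(y)$ are algebraically independent over $\Bbbk$. Choose $\Bbbk$-derivations $\partial_j$ of $\C$ with $\partial_j(u_i(y))=-\delta_{ij}$, so that $\partial_jw_i=\delta_{ij}$.

Put $q=\ord_ys$ and write $s=\sum_{|\alpha|=q}g_\alpha w^\alpha$ near $y$, where $g_\beta(y)\neq0$ for some $\beta$. By the Leibniz rule, the global section $s'=\partial_1^{\beta_1}\cdots\partial_n^{\beta_n}s$ has value $\beta!\,g_\beta(y)\neq0$ at $y$. Since $y\in B^t(x)$, we get $tm>\ord_xs'\geq\ord_xs-q$.
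\end{proof}

\subsection{Isolated base points}
\begin{proposition}\label{birational}
Suppose that $L=rK_X$ for a positive integer $r$, and that $d(6nr)=0$. Then $\varphi_{a,X}$ is birational for every $a\geq2$.
\end{proposition}
\begin{proof}
Write $K_X\sim_\Q A+E$ over $\Bbbk$, with $A$ ample and $E\geq0$. Put $t=3nr$ and take $m$ sufficiently divisible. Given any two distinct very general points $x,y$, define a divisor $G$ as follows.
\begin{itemize}
\item If $y\in B^t(x)$, possibly after switching $x$ and $y$, let $G$ be the divisor of a general element of $S^{2t}_m(x)$.
\item Otherwise let $G$ be the sum of the divisors of general elements of $S^t_m(x)$ and $S^t_m(y)$. The second summand misses $x$.
\end{itemize}
Then $G$ has multiplicity at least $tm$ at both points; in the first case this uses Lemma \ref{diff}. Since $d(t)=d(2t)=0$, Bertini's theorem shows that $x$ is isolated in $\Sing G$.

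We have $\frac n{tm}G\sim_\Q cK_X$ with $c=\frac13$ or $\frac23$. Put $\Delta=\frac n{tm}G+(a-1-c)E$. As $E$ misses $x$ and $y$, \eqref{sandwich} shows that $\Nklt(X,\Delta)$ contains $y$ and has $x$ as an isolated point. Moreover $aK_X-K_X-\Delta\sim_\Q(a-1-c)A$ is ample. By Theorem \ref{nadel}, sections of $aK_X$ extend from the subscheme defined by $\mathcal J(\Delta)$. So some section of $aK_X$ vanishes at $y$ but not at $x$.

The base locus of $|aK_X|$ is therefore a proper closed subset. It is defined over $\Bbbk$, so it contains no very general point. Thus $\varphi_{a,X}$ is defined and injective on the set of very general points. By (G3), its fiber through such a point is a single point, so it is birational.
\end{proof}

\subsection{A fibration by non-klt centers}
For the rest of this section we assume that
\begin{equation}\label{gap}
T\geq2t,\qquad d(t)=d(T)=k,\qquad 0<k<n.
\end{equation}

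\begin{proposition}\label{fibration}
Under the assumption \eqref{gap}, the following hold.
\begin{enumerate}
\item For very general $x$, exactly one irreducible component $V_x$ of $B^t(x)$ passes through $x$. It is also a component of $B^T(x)$.
\item There are a birational morphism $\pi:Y\to X$ and a fibration $f:Y\to Z$ of smooth projective varieties, defined over $\Bbbk$, such that the fiber through any very general point $x$ is the strict transform of $V_x$.
\item For general $z\in Z$, the fiber $F_z$ is an irreducible component of $\Nklt(Y,\Delta_z)$ for some effective $\Q$-divisor $\Delta_z\sim_\Q\frac n{T-t}\pi^*L$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $V$ be a $k$-dimensional component of $B^t(x)$ through $x$. As $d(T)=k$, it is a component of $B^T(x)$. Let $y\in V$ be a very general point of $X$ lying on no other component of $B^T(x)$. Such points are dense in $V$ by (G2). Lemma \ref{diff} gives $S^T_m(x)\subseteq S^t_m(y)$ for all $m$, so $B^t(y)\subseteq B^T(x)$. Every component of $B^t(y)$ through $y$ therefore lies in $V$. One of them has dimension $k$, so $V$ is the only one. By (G1), uniqueness holds at every very general point. We have also shown that
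\begin{equation}\label{constant}
V_y=V_x\quad\text{for a dense set of very general points }y\in V_x.
\end{equation}

(2) We have $\sigma V_x=V_{\sigma x}$ for $\sigma\in\Aut(\C/\Bbbk)$. By (G1), the point $[V_x]$ of the Hilbert scheme is defined over $\Bbbk(x)\cong\Bbbk(X_0)$. It thus gives a rational map $g:X\dashrightarrow\operatorname{Hilb}(X)$ over $\Bbbk$ with $g(x)=[V_x]$. By (G1) again, this equality holds at every very general point. Working over $\Bbbk$, resolve the closure of the image of $g$, and then resolve $g$. This gives $\pi:Y\to X$ and a surjection $f:Y\to Z$. We identify the very general points of $X$ and $Y$.

Let $F$ be the fiber through $x$. Its very general points are the $y$ with $V_y=V_x$, and they are dense in $F$ by (G3). They lie in $V_x$, and they are dense there by \eqref{constant}. Hence $F$ is the strict transform of $V_x$. In particular $F$ is irreducible, so $f$ has connected fibers.

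(3) Take $m$ sufficiently divisible, with $q=(T-t)m>n$. Let $Y^\circ$ be the preimage of a dense open subset of $Z$, defined over $\Bbbk$, over which $f$ is smooth. Consider the pairs $(G,y)\in|m\pi^*L|\times Y^\circ$ such that
\[
\mult_{y'}G\geq q\ \text{ for all }y'\in F_{f(y)},\qquad\dim_y\Sing G\leq k.
\]
For such a pair, $F_{f(y)}$ is an irreducible component of $\Nklt(Y,\frac nqG)$ by \eqref{sandwich}, and $\frac nqG\sim_\Q\frac n{T-t}\pi^*L$.

The first condition is closed, and the second is open by semicontinuity of fiber dimension. So the points $f(y)$ that occur form a constructible subset of $Z$. This subset contains $f(x)$ for every very general $x$. Indeed, take $y$ general in $F_{f(x)}$, and let $G$ be the pullback of the divisor of a general element of $S^T_m(x)$. The first condition follows from Lemma \ref{diff}, and the second from Bertini's theorem and (1). Being constructible and dense, the subset contains a dense open set.
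\end{proof}

\subsection{The degree of the fibers}
We now compare two counts. Sections of multiples of $L$ can be prescribed freely on a large finite scheme supported on $V_x$. By Lemma \ref{diff}, however, their restrictions to that scheme are determined by a jet at the single point $x$.

\begin{proposition}\label{degree}
Assume \eqref{gap}, and suppose that $|L|$ defines a birational map $\phi$. Then for very general $x$, the birational image of $V_x$ under $\phi$ has degree $\delta\leq2^nt^k$.
\end{proposition}
\begin{proof}
Write $V=V_x$. Fix $m$ with $B^T(x)=\Bs S^T_m(x)$ and put $p=tm$. Since $x$ is very general, it lies in an open set $U\subseteq X\setminus\Bs|L|$ on which $\phi$ is an embedding. Let $V^\circ$ be the dense open set of smooth points of $V\cap U$ that lie on no other component of $B^T(x)$. The pullbacks $h_1,\dots,h_k\in H^0(X,mL)$ of $k$ general forms of degree $m$ cut $V^\circ$ transversally in a set $\Gamma$ of $\delta m^k$ points.

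Choose $s_0\in H^0(X,L)$ with no zero on $\Gamma$. Dividing by $s_0^j$, we regard sections of $jL$ as elements of
\[
R=\prod_{y\in\Gamma}\widehat{\mathcal O}_{X,y}=\prod_{y\in\Gamma}\C[[h_1,\dots,h_k,z_1,\dots,z_{n-k}]],
\]
where the $z_i$ are local equations of $V$ at $y$. Let $R_j\subseteq R$ be the image of $H^0(X,jL)$. Then $R_j\subseteq R_{j+1}$ and $R_iR_j\subseteq R_{i+j}$.

Let $W\subseteq R_m$ be the span of $h_1,\dots,h_k$ and $S^T_m(x)$, and let $\mathfrak a=WR$. The points of $\Gamma$ are isolated common zeros of these sections, so $\mathfrak a$ defines a finite subscheme of $U$. As $\phi$ embeds this subscheme, $R=R_e+\mathfrak a$ for some $e\geq1$. Multiplying by $W^j$ gives $\mathfrak a^j\subseteq R_{e+mj}+\mathfrak a^{j+1}$, and hence
\begin{equation}\label{onto}
R=R_{e+mN}+\mathfrak a^N\qquad\text{for all }N\geq1.
\end{equation}

Give each $h_i$ weight $p$ and each $z_i$ weight $1$. Let $\mathfrak c_N\subseteq R$ be the ideal generated in each factor by the monomials of weight at least $pN$. By Lemma \ref{diff}, the elements of $S^T_m(x)$ vanish along $V$ to order at least $(T-t)m\geq p$, so they lie in $(z_1,\dots,z_{n-k})^p$. Thus $\mathfrak a\subseteq\mathfrak c_1$ and $\mathfrak a^N\subseteq\mathfrak c_N$. By \eqref{onto}, the map
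\[
\rho_N:H^0(X,(e+mN)L)\longrightarrow R/\mathfrak c_N
\]
is surjective. Counting monomials as $N\to\infty$, with $m$ and $e$ fixed, we get
\[
\operatorname{rank}\rho_N=\delta m^k\cdot\frac{(pN)^n}{n!\,p^k}+o(N^n)=\frac{\delta}{t^k}\cdot\frac{(pN)^n}{n!}+o(N^n).
\]

On the other hand, suppose that a section of $(e+mN)L$ has order at least $2pN+te$ at $x$. By Lemma \ref{diff} it has order at least $pN$ along $V$, so it lies in the kernel of $\rho_N$. Therefore
\[
\operatorname{rank}\rho_N\leq\binom{2pN+te+n-1}{n}=2^n\cdot\frac{(pN)^n}{n!}+o(N^n).
\]
Comparing leading terms gives $\delta\leq2^nt^k$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\begin{proof}[Proof of Theorem \ref{main}]
Put $r=r_n$ and $t_1=6nr$. For $k=1,\dots,n-1$ in turn, set $M_k=4^nt_k^{2k}$ and choose an integer $t_{k+1}\geq2t_k$ so large that
\[
\varepsilon_k:=\frac{nr}{t_{k+1}-t_k}<\lambda(k,M_k^k).
\]
Then $0<M_1<\dots<M_{n-1}$. Set $K=t_n^n+1$.

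Let $X$ be a smooth projective $n$-fold with $\vol(X)\geq K$, and put $L=rK_X$. By Theorem \ref{HMT}, $|L|$ defines a birational map $\phi$. Choose a countable algebraically closed field of definition $\Bbbk$ and use the notation of Section 3. If $d(t_1)=0$, the first alternative holds by Proposition \ref{birational}.

Suppose that $d(t_1)\geq1$, and let $k$ be the largest index in $\{1,\dots,n\}$ with $d(t_k)\geq k$. Since $\vol(L)>t_n^n$, we have $k<n$ by \eqref{proper}. By maximality,
\[
k\leq d(t_k)\leq d(t_{k+1})\leq k.
\]
So \eqref{gap} holds with $t=t_k$ and $T=t_{k+1}$. Take $\pi$, $f$ and $\Delta_z$ from Proposition \ref{fibration}. Its proof allows any smooth projective model over $\Bbbk$ that resolves $g$, so we may assume that $\phi\circ\pi$ is a morphism.

This morphism maps a general fiber $F_z$ birationally onto its image. The degree $\delta$ of the image is an intersection number on $F_z$, so it is the same for all general $z$. Proposition \ref{degree} gives $\delta\leq2^nt_k^k$. The divisor $K_{F_z}=K_Y|_{F_z}$ is big, and Lemma \ref{volume} yields
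\[
0<\vol(F_z)\leq\delta^{k+1}\leq\delta^{2k}\leq M_k^k.
\]
Thus $F_z\in\mathfrak X_{k,M_k^k}$.

Finally, $\Delta_z\sim_\Q\varepsilon_k\pi^*K_X$, so
\[
D_z:=\Delta_z+\varepsilon_kK_{Y/X}\sim_\Q\varepsilon_kK_Y.
\]
The divisor $K_{Y/X}$ is effective, and its support does not contain a general fiber. Hence $F_z$ is an irreducible component of $\Nklt(Y,D_z)$. As $\varepsilon_k<\lambda(k,M_k^k)$, the second alternative holds.
\end{proof}

\begin{remark}\label{explicit}
The constants above depend on $r_n$. One can avoid Theorem \ref{HMT} and obtain explicit constants by using instead the canonical model $X_c$ of $X$ \cite{BCHM} and subadjunction. The latter says the following \cite[Theorem 1.2]{FH}. Let $\Delta\geq0$ be a $\Q$-Cartier $\Q$-divisor, and let $V$ be an lc center of $(X_c,\Delta)$ at whose generic point the pair is lc. Then on the normalization $\bar V$, the class $(K_{X_c}+\Delta)|_{\bar V}-K_{\bar V}$ is the sum of an effective $\Q$-divisor and the birational pushforward of a nef $\Q$-divisor.

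Put $\tau_1=6n$ and $M_k=2^{n+1}\tau_k$, choose integers $\tau_{k+1}\geq2\tau_k$ with $n/(\tau_{k+1}-\tau_k)<\lambda(k,M_k^k)$, and put $K=\tau_n^n+1$. Given $X$, take any $r$ such that $rK_{X_c}$ is very ample, and run the proof with $t_k=r\tau_k$. In the second case, the image $V\subset X_c$ of $F_z$ satisfies $K_{X_c}^k\cdot V\leq2^n\tau_k^k$. Push $\Delta_z$ forward to $X_c$ and scale it by its log canonical threshold at the generic point of $V$. Since $\varepsilon_k<1$, subadjunction shows that $2K_{X_c}|_{\bar V}-K_{\bar V}$ is $\Q$-linearly equivalent to an effective divisor. Hence $\vol(F_z)\leq2^{k+n}\tau_k^k\leq M_k^k$.
\end{remark}

\end{document}
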